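\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}
\def\Ric{\operatorname{Ric}}
\def\dv{\operatorname{div}}
\def\p{\partial}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cB{\mathcal{B}}
\def\reg{\mathrm{reg}}

\begin{document}

\title[Isolated singularities and positive scalar curvature]{Isolated singularities and positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Schoen conjectured that on a closed manifold with nonpositive Yamabe invariant, a uniformly Euclidean metric with nonnegative scalar curvature outside a submanifold of codimension at least three is Ricci flat. Cecchini, Frenck and Zeidler found counterexamples with one singular point on spin manifolds with nonzero $\alpha$-invariant. We settle the question for isolated singularities on spin manifolds of dimension $n\ge5$ with arbitrary fundamental group. Ricci flatness holds whenever the $\alpha$-invariant vanishes, so always in dimensions $5$, $6$ and $7$, and we characterize the manifolds on which it fails. It also holds on all oriented manifolds of dimension $n\ge5$ with non-spin universal cover. The proof applies to singular sets of dimension less than $n-3+\frac2n$ which carry no fundamental group, and to complete metrics on punctured manifolds.
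\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

Throughout, $M^n$ is a closed connected oriented manifold and $R_g$ is the scalar curvature of a metric $g$. The {\it Yamabe invariant} $\sigma(M)$ is positive exactly when $M$ carries a smooth metric with $R>0$. If $\sigma(M)\le0$, then every smooth metric with $R\ge0$ is Ricci flat.

We write $g\in L^\infty(M)$, and call $g$ {\it uniformly Euclidean}, if $g$ is measurable and $C^{-1}g_0\le g\le Cg_0$ for a smooth metric $g_0$ and a constant $C$. The following conjecture is due to Schoen, see \cite[Conjecture 1.5]{LM}.

\begin{conj}
Suppose $\sigma(M)\le 0$ and $S\subset M$ is a closed submanifold of codimension at least three. If $g\in L^\infty(M)\cap C^\infty(M\setminus S)$ and $R_g\ge0$ on $M\setminus S$, then
\begin{enumerate}
\item[(a)] $g$ is Ricci flat on $M\setminus S$;
\item[(b)] $g$ extends smoothly across $S$.
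\end{enumerate}
\end{conj}

In (b) one has to allow a change of charts along $S$, see \cite[Remark 1.4]{CFZ}. The closest earlier results are these.

\begin{enumerate}
\item[(i)] \underline{Low dimensions}: Li and Mantoulidis \cite{LM} proved the conjecture for $n=3$. Kazaras \cite{Kazaras} treated enlargeable four-manifolds.
\item[(ii)] \underline{Counterexamples}: Cecchini, Frenck and Zeidler \cite{CFZ} showed that (a) fails in every dimension $n\ge8$. If in addition $n\equiv0,1,2,4 \pmod 8$, then $S$ can be a single point of a simply connected spin manifold.
\item[(iii)] \underline{Special topology}: Part (a) holds if $S$ is finite, $M$ is spin, and the Rosenberg index of $M$ does not come from the trivial group \cite[Theorem C]{CFZ}. Dai, Wang, Wang and Wei \cite{DWWW} proved the conjecture for finite $S$ on connected sums with a torus which are spin or have dimension at most $7$. After the work \cite{WX}, Wang, Wang and Xie \cite{WWX} proved it on tori, and proved (a) on enlargeable spin manifolds.
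\end{enumerate}

Each result in (iii) carries one particular obstruction to positive scalar curvature over to the singular setting. We will work from the hypothesis $\sigma(M)\le0$ itself, whatever its cause may be.

Call a compact set $S\subset M$ {\it $\pi_1$-trivial} if it has a neighbourhood in which every loop is null-homotopic in $M$. Finite sets are $\pi_1$-trivial, and so are closed submanifolds with simply connected components. If $M$ has a spin structure, $\alpha(M)\in KO_n$ denotes the index of its Dirac operator. The group $KO_n$ is zero for $n\equiv 3,5,6,7\pmod 8$. We call $M$ {\it totally non-spin} if its universal cover is not spin.

\begin{thm}\label{t-main}
Let $n\ge5$ and $\sigma(M^n)\le0$. Assume that $M$ is spin with $\alpha(M)=0$, or that $M$ is totally non-spin. Let $S\subset M$ be a $\pi_1$-trivial compact set of Hausdorff dimension less than $n-3+\frac2n$. If $g\in L^\infty(M)\cap C^\infty(M\setminus S)$ has $R_g\ge0$ on $M\setminus S$, then $g$ is Ricci flat on $M\setminus S$.

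If moreover $S$ is finite and $\pi_1(M)$ is infinite, then $g$ extends smoothly across $S$ after a change of charts.
\end{thm}

Together with (ii), this decides part (a) for isolated singularities on spin manifolds in each dimension $n\ge5$: it is true if and only if $n\equiv3,5,6,7\pmod 8$. In the other dimensions we can describe all the spin counterexamples.

\begin{thm}\label{t-char}
For a spin manifold $M^n$ with $n\ge5$, the following are equivalent.
\begin{enumerate}
\item[(1)] $M$ carries an $L^\infty$ metric which is smooth with $R>0$ outside one point.
\item[(2)] For some $S$ as in Theorem \ref{t-main}, $M$ carries an $L^\infty$ metric which is smooth with $R\ge0$ and $\Ric\not\equiv0$ on $M\setminus S$.
\item[(3)] For some $\pi_1$-trivial compact set $S$, the manifold $M\setminus S$ carries a complete metric with $R>0$.
\item[(4)] $\sigma(M\#N)>0$ for some closed simply connected spin manifold $N$.
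\end{enumerate}
If $\alpha(M)=0$, they are also equivalent to $\sigma(M)>0$.
\end{thm}

Condition (4) forces the Rosenberg index of $M$ to come from the trivial group. So for $n\ge5$ Theorem \ref{t-char} contains \cite[Theorem C]{CFZ}. It is stronger, because there are spin manifolds with $\sigma\le0$ whose Rosenberg index vanishes \cite{Schick}. The same proof gives the next statement. Its analogue for the torus is due to Chodosh and Li \cite{CL} when $n\le7$.

\begin{prop}\label{p-sum}
Let $M$ be as in Theorem \ref{t-main}. Let $Y^n$ be any connected oriented manifold without boundary, which we require to be spin if $M$ is spin. Then $M\#Y$ has no complete metric with $R>0$.
\end{prop}

Our results do not cover the whole conjecture. We do not treat non-orientable manifolds, or singular sets which are not $\pi_1$-trivial. For non-spin manifolds with spin universal cover we only have Remark \ref{r-almost}. Part (b) is proved only in the case stated.

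The proofs in \cite{LM,Kazaras} blow up the singular set with a Green's function, cut along a minimal hypersurface around it, and attach a cap of positive scalar curvature. No such caps are known in higher dimensions. In dimension three, Cheng, Lee and Tam \cite{CLT} double the manifold along the minimal surface instead. We also use the double. We map one half of it to $B\pi_1(M)$ by the classifying map and the other half to a point. This is a bordism counterpart of the relative index arguments in \cite{Cecchini,WWX}. The resulting bordism class differs from that of $M$ by a simply connected manifold, so the surgery theorem and the theorem of Stolz apply.

The analytic task is to find a smooth hypersurface along which one can double. For complete metrics and $n\le7$, Chen \cite[Proposition 1.11]{Chen} obtains it from a $\mu$-bubble by a method of Wang and Zhu \cite{WZ}. We extend this in two ways. We allow a weight, as in the blow-ups of \cite{KWW,WWX}; the bound $n-3+\frac2n$ appears in \cite{KWW}. We also allow any dimension, by smoothing a singular $\mu$-bubble without losing the inequality which expresses its minimality.

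The smoothing is carried out in \S\ref{s-bubble} and used in \S\ref{s-conformal} to deform the metric. The bordism argument and the proof of Proposition \ref{p-sum} are in \S\ref{s-double}. Theorems \ref{t-main} and \ref{t-char} are proved in \S\ref{s-singular}. The appendix constructs the weight.

\section{A minimization problem}\label{s-bubble}

A {\it domain} is a compact submanifold of codimension zero with smooth boundary, not necessarily connected. The mean curvature $H$ of its boundary is the divergence of the outward unit normal $\nu$.

\begin{thm}\label{t-bubble}
Let $(X^n,\gamma)$ be a Riemannian manifold with $n\ge5$, and let $D_0\subset\operatorname{int}D_1$ be domains in $X$. Suppose $h,\eta\in C^\infty(D_1)$ satisfy
\begin{gather*}
\eta\ge0,\qquad h\ge-\eta,\qquad \eta=0\ \text{ on }D_0,\\
h>H_{\p D_0}\ \text{ on }\p D_0,\qquad h<H_{\p D_1}\ \text{ on }\p D_1 .
\end{gather*}
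Then for every $\delta>0$ there is a domain $\Omega$ with $D_0\subset\Omega\subset D_1$ such that
\begin{equation}\label{e-bubble}
-\int_{\p\Omega}H\phi\le\int_\Omega\big(|\nabla(\eta\phi)|+h\eta\phi\big)+\delta\int_\Omega\big(|\nabla\phi|+\phi\big)
\end{equation}
for all Lipschitz functions $\phi\ge0$ on $\Omega$.
\end{thm}

Let $P$ denote perimeter. Let $E$ minimize
$$
P(E)-\int_Eh
$$
among sets of finite perimeter with $D_0\subset E\subset D_1$. This is a $\mu$-bubble in the sense of Gromov \cite{GromovFour}. We take $E$ open, with $\Sigma=\p E$ equal to the support of its perimeter measure. The strict inequalities for $h$ make the hypersurfaces parallel to $\p D_0$ and $\p D_1$ into barriers. Hence $\Sigma$ is a compact subset of $\operatorname{int}D_1\setminus D_0$. If $\Sigma$ is empty we could take $\Omega=E$ in the argument below, so assume that it is not. We use the following standard facts, see \cite{Giusti,Maggi}.

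\begin{itemize}
\item We have $\cH^{n-1}(\Sigma\cap B_\varrho)\le C\varrho^{n-1}$ for all balls $B_\varrho$. The singular set of $\Sigma$ is closed and has Hausdorff dimension at most $n-8$.
\item The regular part $\Sigma_\reg$ has mean curvature $h$. Its second fundamental form $A$ satisfies the stability inequality $\int|A|^2\varphi^2\le\int(|\nabla\varphi|^2+C\varphi^2)$ for $\varphi\in C^1_c(\Sigma_\reg)$.
\item Any sequence of rescalings of $E$ about points of $\Sigma$, at scales tending to zero, subconverges to a perimeter minimizer in $\R^n$. The boundaries converge locally in the Hausdorff sense, and smoothly near regular points of the limit.
\item If a small geodesic ball contained in $E$ touches $\Sigma$ at $y$, then $y\in\Sigma_\reg$. Indeed, a tangent cone at $y$ contains a half-space, and so it is a half-space.
\end{itemize}

We first record what minimality says about subdomains of $\overline E$.

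\begin{lma}\label{l-compare}
Let $W\subset\overline E$ be a domain and let $\Gamma'$ be a Borel subset of $\p W\cap\Sigma_\reg$. If $v\ge0$ is Lipschitz on $W$ and vanishes on $W\cap D_0$, then
$$
\int_{\Gamma'}v-\int_{\p W\setminus\Gamma'}v\le\int_W\big(|\nabla v|+hv\big).
$$
\end{lma}

\begin{proof}
For $t>0$ let $W_t=\{x\in W:v(x)>t\}$. Up to a null set, $W_t$ is contained in $E$. The reduced boundaries of $W_t$ and of $E$ both contain $\Gamma'\cap\{v>t\}$. Hence
$$
P(E\setminus W_t)\le P(E)+P(W_t)-2\cH^{n-1}(\Gamma'\cap\{v>t\}).
$$
Since $E\setminus W_t$ is a competitor for $E$, it follows that
$$
2\cH^{n-1}(\Gamma'\cap\{v>t\})\le P(W_t)+\int_{W_t}h .
$$
Integrate in $t$. By the coarea formula, $\int_0^\infty P(W_t)\,dt=\int_W|\nabla v|+\int_{\p W}v$, and the lemma follows.
\end{proof}

If $\Sigma$ is smooth, Theorem \ref{t-bubble} follows by taking $\Omega=W=\overline E$ and $v=\eta\phi$. In general we will push $\Sigma$ slightly inwards, in such a way that its mean curvature becomes large near the singularities.

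Let $d$ be the signed distance to $\Sigma$, positive in $E$. In the rest of this section $r>0$ is a small parameter. Constants $C$ are independent of $r$, and $o(1)$ is a quantity which tends to zero uniformly as $r\to0$.

\begin{lma}\label{l-bad}
For small $r$ there is a finite, possibly empty, set of points $y_i\in\Sigma$ with the following properties, where $\tau=\inf_i\dist(\cdot,y_i)$.
\begin{enumerate}
\item[(i)] A ball of radius $\varrho\ge r$ contains at most $C(\varrho/r)^{n-3}$ of the $y_i$.
\item[(ii)] If $|d(x)|<r$ and $\tau(x)\ge3r$, then $d$ is smooth near $x$, $|\nabla^2d|(x)\le1/r$, and the point of $\Sigma$ nearest to $x$ is regular.
\end{enumerate}
\end{lma}

\begin{proof}
The singular set has zero $\cH^{n-3}$ measure. By the area bound and the usual cut-off argument, the stability inequality therefore holds for all Lipschitz $\varphi$. Applied to a cut-off function of a ball, it gives
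\begin{equation}\label{e-A}
\int_{\Sigma_\reg\cap B_\varrho}|A|^2\le C\varrho^{n-3}.
\end{equation}

We claim that there is $\e_0>0$ with the following property for all small $r$. If $y\in\Sigma$ and
\begin{equation}\label{e-good}
\int_{\Sigma_\reg\cap B_r(y)}|A|^2\le\e_0r^{n-3},
\end{equation}
then $y$ is regular, and $d$ is smooth on $B_{2r}(y)$ with $|\nabla^2d|\le1/r$.

If not, rescale a sequence of counterexamples with $\e_0\to0$ and $r\to0$ to unit size. A limit is a minimizing boundary in $\R^n$ through the origin, whose regular part is totally geodesic in the unit ball. That regular part is real analytic, and it is connected by \cite{BG}. So the limit is a hyperplane. The convergence is then smooth on compact sets, which is a contradiction.

Let $\{y_i\}$ be a maximal $2r$-separated set of points of $\Sigma$ at which \eqref{e-good} fails. The balls $B_r(y_i)$ are disjoint, so \eqref{e-A} gives (i). For $x$ as in (ii), a nearest point $y\in\Sigma$ has $\tau(y)>2r$. By maximality $y$ satisfies \eqref{e-good}, and (ii) follows from the claim.
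\end{proof}

For a hyperplane $\Pi\subset T_xX$, let $\tr_\Pi$ denote the trace over $\Pi$.

\begin{lma}\label{l-potential}
Fix $L>0$. For small $r$ there is a smooth function $\psi\le0$ on $X$ such that
$$
|\psi|\le Cr^2|\log r|,\qquad|\nabla\psi|\le Cr,
$$
and such that for every hyperplane $\Pi$ we have $\tr_\Pi\nabla^2\psi\ge-o(1)$ everywhere and $\tr_\Pi\nabla^2\psi\ge L$ on $\{\tau\le8r\}$.
\end{lma}

\begin{proof}
Fix $\varrho_0>0$ smaller than the injectivity radius of $X$ along $\Sigma$. Fix a cut-off function $0\le\chi_0\le1$ which is $1$ on $[0,\varrho_0/2]$ and vanishes on $[\varrho_0,\infty)$. Put
$$
\varrho_i=\dist(\cdot,y_i),\qquad q_i=r^2+\varrho_i^2,\qquad\psi_i=-r^{n-1}q_i^{-\frac{n-3}2}\chi_0(\varrho_i).
$$
For $\varrho_i\le\varrho_0$ we have $\nabla^2q_i=2\gamma+O(\varrho_i^2)$ and $|\nabla q_i|^2=4\varrho_i^2$. Hence
\begin{align*}
\tr_\Pi\nabla^2\big(-q_i^{-\frac{n-3}2}\big)
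&\ge\frac{n-3}2\,q_i^{-\frac{n-1}2}\Big(2(n-1)-2(n-1)\frac{\varrho_i^2}{q_i}-C\varrho_i^2\Big)\\
&\ge(n-1)(n-3)\,r^2q_i^{-\frac{n+1}2}-Cq_i^{-\frac{n-3}2}.
\end{align*}
The terms involving derivatives of $\chi_0$ are bounded by the same error. With $c_0=65^{-\frac{n+1}2}$ we obtain
$$
\tr_\Pi\nabla^2\psi_i\ge c_0\mathbf 1_{\{\varrho_i\le8r\}}-Cr^{n-1}q_i^{-\frac{n-3}2}\mathbf 1_{\{\varrho_i\le\varrho_0\}}.
$$
At a given point, at most $C2^{j(n-3)}$ indices satisfy $\varrho_i\le2^jr$, by Lemma \ref{l-bad}(i). Summing over dyadic scales gives
$$
\sum_{\varrho_i\le\varrho_0}r^{n-1}q_i^{-\frac{n-3}2}\le Cr^2|\log r|,\qquad
\sum_{\varrho_i\le\varrho_0}r^{n-1}q_i^{-\frac{n-2}2}\le Cr .
$$
The first sum controls $\sum|\psi_i|$ and the errors, and the second controls $\sum|\nabla\psi_i|$. So $\psi=c_0^{-1}(L+1)\sum_i\psi_i$ has the stated properties.
\end{proof}

We now construct $\Omega$. Mean convex smoothing by means of equidistant hypersurfaces is due to Gromov \cite{GromovPS}, see also \cite{BZ}. What we need in addition is the map $\Phi$ below, together with large mean curvature at the boundary points which $\Phi$ does not send to $\Sigma$.

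\begin{lma}\label{l-smooth}
Fix $\Lambda>0$. For small $r$ there are a domain $\Omega$ with $D_0\subset\Omega\subset E$, an open set $\Gamma\subset\p\Omega$ and a diffeomorphism $\Phi$ of $X$ such that:
\begin{enumerate}
\item[(i)] $d<r$ on $\p\Omega$, $H\ge h-o(1)$ on $\Gamma$, and $H\ge\Lambda$ on $\p\Omega\setminus\Gamma$;
\item[(ii)] $\Phi$ is the identity on $\{|d|\ge r\}$, and tends to the identity in $C^1$ as $r\to0$;
\item[(iii)] $\Phi(\Omega)\subset\overline E$ and $\Phi(\Gamma)\subset\Sigma_\reg$.
\end{enumerate}
\end{lma}

\begin{proof}
Take $\psi$ from Lemma \ref{l-potential} with $L=\Lambda+\sup|h|+1$. Put
$$
s=r^{3/2},\qquad f=d-\psi,\qquad\cN=\{x\in E:s\le f(x)\le3s\}.
$$
Since $|\psi|=o(s)$, the set $\cN$ is compact, and $s/2\le d\le3s$ on it. For a smooth function $u$ with $\nabla u\ne0$, let
$$
H[u]=-|\nabla u|^{-1}\tr_{(\nabla u)^\perp}\nabla^2u .
$$
This is the mean curvature of the boundaries of the superlevel sets of $u$.

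\smallskip
{\it Step 1. Upper barriers for $f$.} Let $x\in\cN$, and let $y\in\Sigma$ be a nearest point. Then $y$ is regular. Choose a small smooth hypersurface $\Sigma'$ which meets $\overline E$ only at $y$, and whose second fundamental form at $y$ is $A-s\gamma$. Then $y$ is the unique point of $\Sigma'$ nearest to $x$, and $x$ is not a focal point. So $d_x=\dist(\cdot,\Sigma')$ is smooth near $x$. Moreover $d_x\ge d$ near $x$, with equality at $x$.

Along the segment from $y$ to $x$, the function $\Delta d_x$ starts at $-h(y)+(n-1)s$. By the Riccati equation its derivative is at most $C$. Also $d_x\le\dist(\cdot,y)$ with equality at $x$. Therefore at $x$ we have
$$
-\Delta d_x\ge h-Cs,\qquad\nabla^2d_x\le Cs^{-1}\gamma,
$$
and consequently $|\nabla^2d_x|\le C(s^{-1}+|\Delta d_x|)$.

Let $f_x=d_x-\psi$ and $e=\nabla f_x/|\nabla f_x|$. Then $|e-\nabla d_x|\le Cr$, while $\nabla^2d_x(\nabla d_x,\cdot)=0$. So at $x$,
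$$
-\tr_{e^\perp}\nabla^2d_x=-\Delta d_x+\nabla^2d_x(e,e)\ge-\Delta d_x-Cr^2|\Delta d_x|-Cr^2s^{-1}\ge h-o(1).
$$
In the last inequality we used that $z\mapsto z-Cr^2|z|$ is increasing. Since $|\nabla f_x|=1+O(r)$, Lemma \ref{l-potential} now gives
\begin{equation}\label{e-barrier}
H[f_x](x)\ge h(x)-o(1),\qquad H[f_x](x)>\Lambda\quad\text{if }\tau(x)\le8r.
\end{equation}
If $\tau(x)\ge3r$, then $f$ itself is smooth near $x$. As $f_x$ touches $f$ from above, \eqref{e-barrier} then holds for $f$ as well.

\smallskip
{\it Step 2. Smoothing near $Z=\cN\cap\{\tau\le3r\}$.} For $x\in Z$, choose a small closed ball $\overline B_\varrho(x)\subset E\cap\{\tau<4r\}$ on which $f_x\ge f$ and $H[f_x]>\Lambda$. Replace $f_x$ by
$$
f_x+\kappa\big(\dist^2(x,\cdot)-\tfrac14\varrho^2\big),
$$
where $\kappa>0$ is small. The new function still satisfies $H>\Lambda$, and it is at least $f-s/8$. It is smaller than $f$ near $x$, and larger than $f$ near $\p B_\varrho(x)$. By compactness, there are finitely many such functions $f_1,\dots,f_l$ for which the open sets $\{f_j<f\}$ cover $Z$.

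Put $f_0=f$ and $F_j=e^{-\lambda f_j}$. If $\nabla^\Pi$ denotes the component of the gradient in $\Pi$, then
$$
\tr_\Pi\nabla^2F_j-\Lambda|\nabla F_j|=\lambda F_j\big(\lambda|\nabla^\Pi f_j|^2-\tr_\Pi\nabla^2f_j-\Lambda|\nabla f_j|\big).
$$
When $\nabla^\Pi f_j=0$, the bracket equals $(H[f_j]-\Lambda)|\nabla f_j|$. By compactness we can fix $\lambda$ so large that
\begin{equation}\label{e-convex}
\tr_\Pi\nabla^2F_j>\Lambda|\nabla F_j|\qquad\text{for all hyperplanes }\Pi .
\end{equation}
This holds on the ball where $f_j$ is defined if $j\ge1$, and on $\cN\cap\{3r\le\tau\le8r\}$ if $j=0$.

Let $F$ be a regularized maximum of $F_0,\dots,F_l$, see \cite[Lemma I.5.18]{Demailly}. The regularized maximum is a smooth convex function of its arguments, whose partial derivatives are nonnegative with sum one. It is as close to the maximum as we wish, and it ignores any argument which is below the largest one by a prescribed small margin.

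For a small enough margin, $F_j$ is ignored near the boundary of its ball, and $F_0$ is ignored near $Z$. So $F$ is well defined and smooth in the interior of $\cN$, and $F=F_0$ on $\{\tau\ge4r\}$. At each point there are $a_j\ge0$ with $\sum a_j=1$ such that
$$
\nabla F=\sum a_j\nabla F_j,\qquad\nabla^2F\ge\sum a_j\nabla^2F_j .
$$
Hence $F$ satisfies \eqref{e-convex} on $\{\tau\le8r\}$.

Let $\tilde f=-\lambda^{-1}\log F$. We may assume $|\tilde f-f|\le s/4$. Choose a regular value $s'\in(\frac32s,\frac52s)$ of $\tilde f$, and define
$$
\Omega=\{x\in E:f(x)>3s\}\cup\{x\in\cN:\tilde f(x)\ge s'\},\qquad\Gamma=\p\Omega\cap\{\tau>8r\}.
$$
Then $\Omega$ is a domain containing $D_0$, and $\p\Omega=\{\tilde f=s'\}$ lies in the interior of $\cN$. Property (i) follows from \eqref{e-barrier} on $\Gamma$, and from \eqref{e-convex} for $F$ on $\p\Omega\setminus\Gamma$.

\smallskip
{\it Step 3. The map $\Phi$.} Choose a smooth function $0\le\chi\le1$ with $|\nabla\chi|\le C/r$, which is supported in $\{\tau>5r,\ |d|<r\}$ and equals $1$ on $\{\tau\ge7r,\ |d|\le r/4\}$. Define
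$$
b=\chi\,(s'+\psi),\qquad\Phi(x)=\exp_x\big(-b(x)\nabla d(x)\big).
$$
By Lemma \ref{l-bad}(ii), the vector field $b\nabla d$ is smooth. Its $C^1$ norm is at most $C(s/r+r)=o(1)$. So $\Phi$ is a diffeomorphism and satisfies (ii).

If $x\in\Omega$ and $b(x)\ne0$, then $\tau(x)>5r$, so $f(x)\ge s'$. This gives $0<b(x)\le d(x)$. Thus $\Phi$ moves $x$ along the shortest segment to $\Sigma$, by at most the length of that segment. On $\Gamma$ we have $b=d$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-bubble}]
Apply Lemma \ref{l-smooth} with $\Lambda=2\sup\eta+2$. Use Lemma \ref{l-compare} with $W=\Phi(\Omega)$ and $\Gamma'=\Phi(\Gamma)$, and pull the result back by $\Phi$. For every Lipschitz $v\ge0$ on $\Omega$ which vanishes on $D_0$, we get
\begin{equation}\label{e-pulled}
(1-o(1))\int_\Gamma v-2\int_{\p\Omega\setminus\Gamma}v\le\int_\Omega\big(|\nabla v|+hv\big)+o(1)\int_\Omega\big(|\nabla v|+v\big).
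\end{equation}
The terms $o(1)$ do not depend on $v$.

Fix a smooth function $0\le\xi\le1$ which is $0$ on $D_0$ and $1$ near $\Sigma$. For $0<\e<1$ take $v=(\eta+\e\xi)\phi$. If $r$ is small, then
\begin{align*}
-H&\le\eta+o(1)\le(1-o(1))(\eta+\e)&&\text{on }\Gamma,\\
-H&\le-\Lambda\le-2(\eta+\e)&&\text{on }\p\Omega\setminus\Gamma.
\end{align*}
So the left side of \eqref{e-pulled} is at least $-\int_{\p\Omega}H\phi$. The right side is at most
$$
\int_\Omega\big(|\nabla(\eta\phi)|+h\eta\phi\big)+(C\e+o(1))\int_\Omega\big(|\nabla\phi|+\phi\big),
$$
with $C$ independent of $\e$. Choosing first $\e$ and then $r$ small gives \eqref{e-bubble}.
\end{proof}

\section{Conformal deformation}\label{s-conformal}

From now on $a=\frac{4(n-1)}{n-2}$. The case $w=1$, $n\le7$ of the next result is \cite[Proposition 1.11]{Chen}.

\begin{prop}\label{p-convex}
Let $(X^n,g)$ be a Riemannian manifold without boundary, where $n\ge5$, and let $0<\theta<\frac n{n-2}$. Suppose that $w>0$ is smooth, that $w^{2\theta}g$ is complete, and that
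$$
V:=R_g-2\theta\,\frac{\Delta_gw}w>0 .
$$
Then every compact set $K\subset X$ lies in the interior of a domain $\Omega$ which carries a metric with $R>0$ in $\Omega$ and $H>0$ on $\p\Omega$.
\end{prop}

\begin{proof}
We may assume that $X$ is connected. Since $a-2=\frac{2n}{n-2}>2\theta$, there is $c\in(0,1)$ with
$$
a_0:=a-2\theta-\frac4{2-c}>0 .
$$
Let $\rho=w^\theta$. Since $\rho^2g$ is complete, there is a smooth proper function $t$ on $X$, bounded below, with $|\nabla t|_g\le\rho$ and with $t<-1$ on $K$.

Let $0\le\zeta\le1$ be smooth on $\R$, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. For small $\e>0$ put
$$
T=\frac2{c\e},\qquad\beta(t)=\frac{\e\,\zeta(t)}{1-t/T}\quad\text{for }t<T.
$$
Then $2\beta'=c\beta^2$ outside $[0,1]$, and $|\beta'|\le C\e$ on $[0,1]$. The set $\{0\le t\le1\}$ is compact. So we can fix $\e$ such that $T$ is a regular value of $t$ and
\begin{equation}\label{e-shield}
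V+\rho^2\big(c\beta(t)^2-2|\beta'(t)|\big)>0\qquad\text{on }\{t<T\}.
\end{equation}

We apply Theorem \ref{t-bubble} to the metric $\gamma=\rho^{\frac2{n-1}}g$. Let $D_0=\{t\le t_0\}$ for a regular value $t_0\in(-1,0)$, and let $D_1=\{t\le T'\}$ with $T'<T$ close to $T$. Put
$$
\eta=\rho^{\frac{n-2}{n-1}}\beta(t),\qquad h=h_0-\eta ,
$$
where $h_0\ge0$ is supported in $\{t<0\}$ and exceeds the $\gamma$-mean curvature of $\p D_0$ there. As $T'\to T$, the mean curvature of $\p D_1$ stays bounded, while $\beta(T')\to\infty$. So the hypotheses of the theorem hold for a suitable $T'$, which we fix. Note that $h\eta=-\eta^2$.

Let $\Omega$ be the domain given by the theorem. With $\omega=\nabla\log\rho$, the quantities for $\gamma$ and for $g$ are related by
\begin{gather*}
dA_\gamma=\rho\,dA,\qquad dV_\gamma=\rho^{\frac n{n-1}}dV,\qquad|\nabla\phi|_\gamma=\rho^{-\frac1{n-1}}|\nabla\phi|,\\
H_\gamma=\rho^{-\frac1{n-1}}\big(H+\langle\omega,\nu\rangle\big).
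\end{gather*}
For $u\in C^\infty(\Omega)$, insert $\phi=\rho^{-\frac{n-2}{n-1}}u^2$ in \eqref{e-bubble}. Then $\eta\phi=\beta u^2$, and in terms of $g$ we get
\begin{multline}\label{e-boundary}
-\int_{\p\Omega}\big(H+\langle\omega,\nu\rangle\big)u^2\\
\le\int_\Omega\big(2\rho\beta|u||\nabla u|+\rho^2(|\beta'|-\beta^2)u^2\big)+C\delta\int_\Omega\big(|\nabla u|^2+u^2\big).
\end{multline}
Here $C$ depends only on $\rho|_{D_1}$.

Consider the quadratic form
$$
Q(u)=\int_\Omega\big(a|\nabla u|^2+R_gu^2\big)+2\int_{\p\Omega}Hu^2 .
$$
We use \eqref{e-boundary}, the divergence theorem for $u^2\omega$, and the identity $\dv\omega=\theta w^{-1}\Delta w-\theta^{-1}|\omega|^2$. They give
\begin{align*}
Q(u)\ge{}&\int_\Omega\Big(a|\nabla u|^2-4(|\omega|+\rho\beta)|u||\nabla u|\Big)\\
&+\int_\Omega\Big(V+\frac2\theta|\omega|^2+2\rho^2(\beta^2-|\beta'|)\Big)u^2-2C\delta\int_\Omega\big(|\nabla u|^2+u^2\big).
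\end{align*}
The mixed terms satisfy
\begin{align*}
4|\omega||u||\nabla u|&\le2\theta|\nabla u|^2+\frac2\theta|\omega|^2u^2,\\
4\rho\beta|u||\nabla u|&\le\frac4{2-c}|\nabla u|^2+(2-c)\rho^2\beta^2u^2 .
\end{align*}
Therefore
$$
Q(u)\ge\int_\Omega\Big((a_0-2C\delta)|\nabla u|^2+\big(V+\rho^2(c\beta^2-2|\beta'|)-2C\delta\big)u^2\Big).
$$
The left side of \eqref{e-shield} has a positive minimum on $D_1$. So if $\delta$ was chosen small enough, $Q$ is coercive on $W^{1,2}(\Omega)$.

By the trace inequality, $Q(u)-\kappa\int_{\p\Omega}u^2$ is still coercive for some $\kappa>0$. On each component of $\Omega$, its first eigenfunction $u$ is smooth and positive up to the boundary, and satisfies
$$
-a\Delta u+R_gu=\lambda u\ \text{ in }\Omega,\qquad a\,\p_\nu u+2Hu=\kappa u\ \text{ on }\p\Omega ,
$$
with $\lambda>0$. The metric $u^{\frac4{n-2}}g$ has $R>0$ and $H>0$.
\end{proof}

\section{Doubling}\label{s-double}

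In this section $n\ge5$, and $M$ is either spin or totally non-spin. Let $\cB_n$ denote spin bordism in the first case and oriented bordism in the second. Let $\pi=\pi_1(M)$, let $f:M\to B\pi$ classify the universal cover, and write $*$ for a base point of $B\pi$ and for constant maps to it. The classes represented by closed manifolds with $R>0$ form a subgroup $\cB_n^+(B\pi)$ of $\cB_n(B\pi)$. We need four known results.

\begin{enumerate}
\item[(A)] If a compact manifold has a metric with $R>0$ and $H>0$, then its double has a smooth metric with $R>0$ \cite[Theorem 5.7]{GLspin}, see also \cite{BH}.
\item[(B)] Surgery of codimension at least three preserves $R>0$. The metric is changed only in an arbitrarily small neighbourhood of the surgery sphere \cite{GL,SY}.
\item[(C)] $M$ can be obtained from any representative of $[M,f]\in\cB_n(B\pi)$ by surgeries of codimension at least three. In particular, $[M,f]\in\cB_n^+(B\pi)$ implies $\sigma(M)>0$. See \cite[\S4]{RS} or \cite{EF}.
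\item[(D)] A closed simply connected manifold of dimension at least five has $\sigma>0$ if it is not spin \cite{GL}, or if it is spin with $\alpha=0$ \cite{Stolz}.
\end{enumerate}

\begin{lma}\label{l-double}
Let $U\subset M$ be a domain in which every loop is null-homotopic in $M$, and let $M_0=\overline{M\setminus U}$. Suppose that $X^n$ contains $M_0$ as a domain, and that the spin structure, respectively the orientation, of $M_0$ extends to $X$. Suppose also that $X$ admits $g,w,\theta$ as in Proposition \ref{p-convex}. Then:
\begin{enumerate}
\item[(i)] $\sigma(M\#N)>0$ for a closed simply connected manifold $N$, which is spin if $M$ is spin;
\item[(ii)] $\sigma(M)>0$ if $M$ is totally non-spin or $\alpha(M)=0$.
\end{enumerate}
\end{lma}

\begin{proof}
Since $B\pi$ is aspherical, $f|_U$ is null-homotopic. So we may assume $f(U)=*$.

Apply Proposition \ref{p-convex} with $K=M_0$, and let $D\Omega$ be the double of the resulting domain. By (A), it has a metric with $R>0$. We regard $D\Omega$ as the boundary of $\Omega\times[0,1]$. It then has a null-bordant spin structure, respectively orientation, which agrees with the given one on the first copy of $\Omega$.

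Define $F:D\Omega\to B\pi$ to be $f$ on the subset $M_0$ of the first copy, and $*$ everywhere else. This map is continuous because $f(\p M_0)=*$. Under the splitting
$$
\cB_n(B\pi)\cong\cB_n(\mathrm{pt})\oplus\cB_n(B\pi,*),
$$
both $[D\Omega,F]$ and $[M,f]-[M,*]$ correspond to the pair $(0,[M_0,f])$. Hence
\begin{equation}\label{e-class}
[M,f]-[M,*]=[D\Omega,F]\in\cB^+_n(B\pi).
\end{equation}

By surgeries on circles in $-M$, we obtain a simply connected manifold $N$ with $[N]=-[M]$ in $\cB_n(\mathrm{pt})$. The manifold $M\#N$ has fundamental group $\pi$, and it is spin or totally non-spin according as $M$ is. With its classifying map it represents the class \eqref{e-class}. So (C), applied to $M\#N$, proves (i).

If $M$ is spin with $\alpha(M)=0$, then $\alpha(N)=0$. If $M$ is totally non-spin, it contains a two-sphere on which $w_2$ is nonzero. This sphere can be moved off the surgery circles, so $N$ is not spin. In both cases (D) shows that $[M,*]=-[N,*]$ lies in $\cB_n^+(B\pi)$. By \eqref{e-class} so does $[M,f]$, and (C) proves (ii).
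\end{proof}

\begin{proof}[Proof of Proposition \ref{p-sum}]
Suppose that $M\#Y$ has a complete metric with $R>0$. Apply Lemma \ref{l-double}(ii) with $U$ a ball, $X=M\#Y$, $w=1$ and $\theta=1$. This gives $\sigma(M)>0$, a contradiction.
\end{proof}

\section{Singular metrics}\label{s-singular}

We first make the scalar curvature uniformly positive. This step is well known, see \cite{LM} and \cite[Theorem 2.2]{WWX}. We include the short argument.

\begin{lma}\label{l-positive}
Let $S\subset M$ be a compact set of measure zero. Suppose that $g\in L^\infty(M)\cap C^\infty(M\setminus S)$ has $R_g\ge0$ and $\Ric_g\not\equiv0$ on $M\setminus S$. Then there is a metric in $L^\infty(M)\cap C^\infty(M\setminus S)$ whose scalar curvature on $M\setminus S$ has a positive lower bound.
\end{lma}

\begin{proof}
Suppose first that $R_g\not\equiv0$. Choose $q\in C_c^\infty(M\setminus S)$ with $0\le q\le R_g$ and $q\not\equiv0$. The first eigenvalue $\lambda$ of $-a\Delta_g+q$ on $W^{1,2}(M)$ is positive. By the De Giorgi--Nash--Moser theory, the first eigenfunction $u$ lies between two positive constants. It is smooth on $M\setminus S$. The metric $u^{\frac4{n-2}}g$ is in $L^\infty(M)$, and its scalar curvature is at least $\lambda u^{-\frac4{n-2}}$.

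Now suppose that $R_g\equiv0$. Choose $0\le\varphi\in C_c^\infty(M\setminus S)$ with $\varphi\Ric_g\not\equiv0$, and let $g_t=g-t\varphi\Ric_g$. Then $R_{g_t}\in C_c^\infty(M\setminus S)$. The first eigenvalue $\lambda(t)$ of $-a\Delta_{g_t}+R_{g_t}$ is simple, and hence differentiable in $t$. At $t=0$ it is zero, with constant eigenfunction. So
$$
\lambda'(0)\operatorname{Vol}(M,g)=\int_M\frac{d}{dt}\Big|_{t=0}R_{g_t}\,dV_g=\int_M\varphi|\Ric_g|^2\,dV_g>0 .
$$
For small $t>0$ we conclude as before, with the metric $g_t$ and $q=R_{g_t}$.
\end{proof}

\begin{lma}\label{l-apply}
Let $n\ge5$, let $M$ be spin or totally non-spin, and let $S$ be as in Theorem \ref{t-main}. Suppose that some $g\in L^\infty(M)\cap C^\infty(M\setminus S)$ has $R_g\ge0$ and $\Ric_g\not\equiv0$ on $M\setminus S$. Then conclusions {\rm(i)} and {\rm(ii)} of Lemma \ref{l-double} hold.
\end{lma}

\begin{proof}
We may assume that $S\neq\emptyset$ and, by Lemma \ref{l-positive}, that $R_g\ge\kappa>0$. As $\theta$ increases to $\frac n{n-2}$, the number $n-2-\frac1\theta$ increases to $n-3+\frac2n$. So we can choose $0<\theta<\frac n{n-2}$ with
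$$
\dim_{\cH}S<n-2-\frac1\theta .
$$
Lemma \ref{l-weight} gives a smooth function $w>0$ on $X=M\setminus S$ such that $\Delta_gw=\frac\kappa{4\theta}w$ and $w^{2\theta}g$ is complete. Then $R_g-2\theta w^{-1}\Delta_gw\ge\kappa/2$.

Since $S$ is $\pi_1$-trivial, it lies in the interior of a domain $U$ whose loops are null-homotopic in $M$. Now Lemma \ref{l-double} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
If $g$ were not Ricci flat on $M\setminus S$, Lemma \ref{l-apply} would give $\sigma(M)>0$. This proves the first assertion.

Now let $S$ be finite and $\pi_1(M)$ infinite. We use the regularity result of Dai, Wang, Wang and Wei \cite{DWWW}: on a closed manifold of dimension $n\ge4$, an $L^\infty$ metric which is smooth and Ricci flat outside a finite set defines an $\mathrm{RCD}(0,n)$ space. The universal cover $\widetilde M$ is then an $\mathrm{RCD}(0,n)$ space too \cite{MW}. It is noncompact and has a cocompact group of isometries, so it contains a line. By Gigli's splitting theorem \cite{Gigli}, $\widetilde M$ is isometric to the product of $\R$ with a metric space.

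Let $p\in\widetilde M$ lie over a point of $S$. The preimage of $S$ is discrete, so a small translation in the factor $\R$ takes $p$ to a smooth point. It maps a small ball about $p$ isometrically onto a ball in the smooth part. By the Myers--Steenrod theorem, this map is a Riemannian isometry away from $p$. It therefore gives a chart at $p$ which is compatible with the given smooth structure away from $p$, and in which $g$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-char}]
Clearly (1) implies (2), and (2) implies (4) by Lemma \ref{l-apply}. Also (3) implies (4), by Lemma \ref{l-double} with $X=M\setminus S$, $w=1$ and $\theta=1$.

Next assume (1), with singular point $p$. By Lemma \ref{l-positive} we may take $R_g\ge\kappa>0$. Let $G$ be the Green's function of $-\Delta_g+\frac\kappa{2a}$. The metric $G(\cdot,p)^{\frac4{n-2}}g$ on $M\setminus\{p\}$ has $R>0$, and it is complete by \eqref{e-green}. So (3) holds.

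Now assume (4). By \cite[Proposition 2.1]{CFZ}, every closed simply connected manifold of dimension at least five has an $L^\infty$ metric which is smooth with $R>0$ outside one point. Take such a metric on $-N$, with singular point $p$. By (B), the manifold $(M\#N)\#(-N)$ has a metric of the same kind. This manifold represents $[M,f]$. By (C), we obtain $M$ from it by surgeries of codimension at least three, and the surgery spheres can be chosen to miss $p$. So (B) gives (1).

Finally, $\sigma(M)>0$ implies (1). If $\alpha(M)=0$, then (2) implies $\sigma(M)>0$ by Lemma \ref{l-apply}.
\end{proof}

\begin{rem}\label{r-almost}
Suppose that $M$ is not spin but has spin universal cover. The bordism theory needed in (C) is then twisted by a class in $H^2(B\pi;\mathbb Z/2)$, and the constant map on the second half of $D\Omega$ is not compatible with the twist. However, \eqref{e-class} still holds in oriented bordism. For a closed simply connected non-spin manifold $N$, the sum $M\#N$ is totally non-spin, and $[M,*]$ and $[N,*]$ lie in $\cB_n^+(B\pi)$ by (D). So Theorem \ref{t-main} holds for such $M$ under the stronger hypothesis $\sigma(M\#N)\le0$.
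\end{rem}

\appendix

\section{Construction of the weight}

Let $g\in L^\infty(M)$ and $\mu>0$. Distances and balls refer to a smooth background metric. By \cite{SC}, the heat kernel of $g$ satisfies
$$
C^{-1}t^{-\frac n2}e^{-C\dist^2(x,y)/t}\le p_t(x,y)\le Ct^{-\frac n2}e^{-\dist^2(x,y)/(Ct)}
$$
for $t\le1$, and it is bounded for $t\ge1$. Hence the Green's function $G=\int_0^\infty e^{-\mu t}p_t\,dt$ of $-\Delta_g+\mu$ satisfies
\begin{equation}\label{e-green}
C^{-1}\dist(x,y)^{2-n}\le G(x,y)\le C\dist(x,y)^{2-n}.
\end{equation}
Estimates of this kind go back to \cite{LSW}; see also the appendix of \cite{CLT}. Blow-ups similar to the next one are used in \cite{KWW,WWX}.

\begin{lma}\label{l-weight}
Let $S\subset M$ be compact and nonempty, and let $g\in L^\infty(M)\cap C^\infty(M\setminus S)$. Suppose $\theta>0$ and $\dim_{\cH}S<m:=n-2-\frac1\theta$. Then for every $\mu>0$ there is a smooth function $w>0$ on $M\setminus S$ such that $\Delta_gw=\mu w$ and $w^{2\theta}g$ is complete.
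\end{lma}

\begin{proof}
We have $\cH^m(S)=0$. So for each $j\ge1$ we can cover $S$ by finitely many balls $B_{r_{ij}}(x_{ij})$ with $x_{ij}\in S$ and $\sum_ir_{ij}^m\le2^{-j}$. Define
$$
w=\sum_{i,j}r_{ij}^m\,G(\cdot,x_{ij}).
$$
By \eqref{e-green}, the series converges locally uniformly on $M\setminus S$. By elliptic regularity, $w$ is smooth there and $\Delta_gw=\mu w$. The lower bound in \eqref{e-green} shows that $\inf w>0$. It also gives a constant $c>0$, independent of $i$ and $j$, with
\begin{equation}\label{e-weight}
w^\theta\ge c\,r_{ij}^{\theta(m+2-n)}=\frac c{r_{ij}}\qquad\text{on }B_{2r_{ij}}(x_{ij})\setminus S.
\end{equation}

Suppose that a divergent curve in $M\setminus S$ has finite length for $w^{2\theta}g$. Then it has finite $g$-length, so it converges to a point $p\in S$. For each $j$ choose $i$ with $p\in B_{r_{ij}}(x_{ij})$. These radii tend to zero. So any final segment of the curve crosses the annulus $B_{2r_{ij}}(x_{ij})\setminus B_{r_{ij}}(x_{ij})$ when $j$ is large. By \eqref{e-weight}, the lengths of all final segments have a common positive lower bound. This contradicts the finiteness of the length.
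\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} C. B\"ar and B. Hanke, {\it Boundary conditions for scalar curvature}, in Perspectives in Scalar Curvature, Vol. 2, World Scientific, 2023.

\bibitem{BZ} Y. Bi and J. Zhu, {\it Curvature-free effects from volume growth and ends-counting and their applications}, arXiv:2605.12403.

\bibitem{BG} E. Bombieri and E. Giusti, {\it Harnack's inequality for elliptic differential equations on minimal surfaces}, Invent. Math. {\bf15} (1972), 24--46.

\bibitem{Cecchini} S. Cecchini, {\it A long neck principle for Riemannian spin manifolds with positive scalar curvature}, Geom. Funct. Anal. {\bf30} (2020), 1183--1223.

\bibitem{CFZ} S. Cecchini, G. Frenck and R. Zeidler, {\it Positive scalar curvature with point singularities}, arXiv:2407.20163.

\bibitem{Chen} S. Chen, {\it Uniformly positive scalar curvature on manifold interiors}, arXiv:2610.07608.

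\bibitem{CLT} M.-C. Cheng, M.-C. Lee and L.-F. Tam, {\it Singular metrics with negative scalar curvature}, arXiv:2107.08592.

\bibitem{CL} O. Chodosh and C. Li, {\it Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. {\bf199} (2024), 707--740.

\bibitem{DWWW} X. Dai, C. Wang, L. Wang and G. Wei, {\it Singular metrics with nonnegative scalar curvature and RCD}, arXiv:2412.09185.

\bibitem{Demailly} J.-P. Demailly, {\it Complex Analytic and Differential Geometry}, online book, 2012.

\bibitem{EF} J. Ebert and G. Frenck, {\it The Gromov--Lawson--Chernysh surgery theorem}, Bol. Soc. Mat. Mex. {\bf27} (2021), Paper No. 37.

\bibitem{Gigli} N. Gigli, {\it The splitting theorem in non-smooth context}, arXiv:1302.5555.

\bibitem{Giusti} E. Giusti, {\it Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.

\bibitem{GromovPS} M. Gromov, {\it Plateau--Stein manifolds}, Cent. Eur. J. Math. {\bf12} (2014), 923--951.

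\bibitem{GromovFour} M. Gromov, {\it Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem{GLspin} M. Gromov and H. B. Lawson, {\it Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. {\bf111} (1980), 209--230.

\bibitem{GL} M. Gromov and H. B. Lawson, {\it The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. {\bf111} (1980), 423--434.

\bibitem{Kazaras} D. Kazaras, {\it Desingularizing positive scalar curvature 4-manifolds}, Math. Ann. {\bf390} (2024).

\bibitem{KWW} M. Khuri, J. Wang and J. Wang, {\it Riemannian positive mass theorem in all dimensions in the presence of low-codimension singularities}, arXiv:2606.23529.

\bibitem{LM} C. Li and C. Mantoulidis, {\it Positive scalar curvature with skeleton singularities}, Math. Ann. {\bf374} (2019), 99--131.

\bibitem{LSW} W. Littman, G. Stampacchia and H. F. Weinberger, {\it Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa {\bf17} (1963), 43--77.

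\bibitem{Maggi} F. Maggi, {\it Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{MW} A. Mondino and G. Wei, {\it On the universal cover and the fundamental group of an $\mathrm{RCD}^*(K,N)$-space}, J. Reine Angew. Math. {\bf753} (2019), 211--237.

\bibitem{RS} J. Rosenberg and S. Stolz, {\it Metrics of positive scalar curvature and connections with surgery}, in Surveys on Surgery Theory, Vol. 2, Ann. of Math. Stud. {\bf149}, 2001, 353--386.

\bibitem{SC} L. Saloff-Coste, {\it Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. {\bf36} (1992), 417--450.

\bibitem{Schick} T. Schick, {\it A counterexample to the (unstable) Gromov--Lawson--Rosenberg conjecture}, Topology {\bf37} (1998), 1165--1168.

\bibitem{SY} R. Schoen and S.-T. Yau, {\it On the structure of manifolds with positive scalar curvature}, Manuscripta Math. {\bf28} (1979), 159--183.

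\bibitem{Stolz} S. Stolz, {\it Simply connected manifolds of positive scalar curvature}, Ann. of Math. {\bf136} (1992), 511--540.

\bibitem{WWX} J. Wang, J. Wang and Z. Xie, {\it $L^\infty$-metrics on tori and Schoen's conjecture}, arXiv:2606.21325.

\bibitem{WX} J. Wang and Z. Xie, {\it Scalar curvature rigidity of spheres with subsets removed and $L^\infty$ metrics}, arXiv:2407.21312.

\bibitem{WZ} Z. Wang and J. Zhu, {\it Quadratic scalar curvature decay and uniform positivity in dimensions four through seven}, arXiv:2609.03676.

\end{thebibliography}

\end{document}
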